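\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\Normal{{\mathcal N}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cG{{\mathcal G}}
\newcommand\cP{{\mathcal P}}
\newcommand\cR{{\mathcal R}}
\newcommand\cT{{\mathcal T}}
\newcommand\F{{\mathbb F}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\fX{{\mathfrak X}}
\newcommand\dto{\overset{d}{\to}}
\newcommand\one{{\bf 1}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On central limit theorems in stochastic geometry\\ for unbounded densities}
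\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Central limit theorems are proved for stabilizing functionals of binomial and Poisson point processes with an arbitrary density, the only moment assumption being uniform integrability of the squared add one cost. For Betti numbers of \v Cech complexes in the thermodynamic regime, we obtain a functional central limit theorem in the radius for square integrable densities. The exponent $2$ is the smallest one that works in all dimensions. For a fixed radius in the plane, the critical exponent is $4/3$.
\end{abstract}

\section{Introduction}

This paper studies how far the central limit theorem (CLT) for stabilizing functionals extends beyond bounded densities, and when it holds at the level of processes. Its starting point is the CLT of Trinh \cite{Trinh}, from which we remove all conditions on the density and all moment conditions but one.

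Let $X_1,X_2,\dots$ be independent points in $\R^d$ with probability density $f$. Put $\fX_n=\{X_1,\dots,X_n\}$ and $\cP_n=\{X_1,\dots,X_{N_n}\}$, where $N_n$ is an independent Poisson variable of mean $n$. We consider $H(n^{1/d}\fX_n)$ and $H(n^{1/d}\cP_n)$ for a translation-invariant functional $H$, that is, a measurable function of finite subsets of $\R^d$ which is unchanged by shifts. The increment of $H$ caused by inserting a point is called the add one cost.

We first recall what is known. Penrose and Yukich \cite{PY} treated uniform densities. Trinh \cite[Theorem~3.2]{Trinh} proved the Poisson CLT for bounded $f$ with compact support, assuming strong stabilization at every intensity in $[0,\sup f]$. He also assumed a bound on moments of order $p>2$ of the add one cost, uniform over locations and over restrictions to cubes, and a local moment bound on $H$ itself. His binomial CLT needs two further conditions. Quantitative normal approximations in terms of add one costs were later obtained in \cite{LPY,SBP,Trauthwein}, under moment assumptions of order higher than two.

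Theorem~\ref{thm:CLT} below holds for every density $f$ and for both point processes. It assumes that the cost of adding one more sample point stabilizes in probability and that its square is uniformly integrable. The binomial case is proved directly, without de-Poissonization. Theorem~\ref{thm:FCLT} is a functional version, which requires no rate of stabilization.

The main application is to Betti numbers of \v Cech complexes. The CLT was proved in \cite{YSA} for homogeneous processes and in \cite{Trinh} for bounded densities and subcritical radii. Krebs and Polonik \cite{KP} obtained finite-dimensional convergence at all radii for bounded densities on a cube; see \cite{Tada} for other homology theories in the homogeneous case. For unbounded densities, a law of large numbers is proved in \cite{GTT} when $f\in L^p$ for all finite $p$. Functional CLTs in the radius are known in cylinders \cite{KH} and for features of bounded size \cite{BCHS}, restrictions which remove the long-range dependence caused by percolation. We know of no such theorem for the Betti numbers themselves across the percolation threshold, even for the uniform density on a square.

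We prove that, with coefficients in $\F_2$, the Betti curves satisfy a functional CLT on every bounded interval of radii whenever $f\in L^2(\R^d)$ (Theorem~\ref{thm:Betti}). No condition on the support or the tails is needed. One would like to allow every density. This is possible for the zeroth Betti number, but false for all the others: the CLT fails for some $f\in L^p$ as soon as $p<2d/(d+1)$ (Theorem~\ref{thm:counter}). Hence $2$ is the best exponent independent of the dimension. In the plane we prove the CLT at a fixed radius for $f\in L^{4/3}$, which is optimal. For a fixed $d\ge3$ we do not determine the critical exponent; it lies in $[2d/(d+1),2]$. The strong stabilization theorem of \cite{KP} is used only to exclude a countable set of intensities when $d\ge3$. Section~4 states what is proved without it.

Several ideas are borrowed. Normal approximation through a covariance identity goes back to Chatterjee \cite{Chatterjee}, and our stabilization condition is a qualitative form of the two-scale condition of \cite{LPY}. Tightness rests on an adaptation of the vector-valued Poincar\'e inequality of Ivanisvili, van Handel and Volberg \cite{IHV}. The relation between stabilization and differentiability in the intensity follows Aizenman, Kesten and Newman \cite{AKN}, and two counting steps use the random sampling argument of Clarkson and Shor \cite{CS}. The new geometric input is a second moment bound for Delaunay complexes in terms of $\int f^2$, derived from an inequality for spherical averages.

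Section~2 collects the probabilistic tools. The general CLT and its functional version are proved in Section~3. Section~4 deals with Betti numbers.

\section{Probabilistic ingredients}

\subsection{Point processes and resampling}
Write $B_R(y)$ for the closed ball of radius $R$ about $y$, $B_R=B_R(0)$, and $\cP(\lambda)$ for a homogeneous Poisson point process of intensity $\lambda$. For a functional $F$, set $D_yF(\fX)=F(\fX\cup\{y\})-F(\fX)$. Let $[u]_K=\max(-K,\min(u,K))$. The two models are treated together, with the notation
\begin{align*}
\text{Poisson:}\quad&\iota=0,&&\zeta_n=n^{1/d}\cP_n,&&\zeta_n^\circ=n^{1/d}\cP_n;\\
\text{binomial:}\quad&\iota=1,&&\zeta_n=n^{1/d}\fX_n,&&\zeta_n^\circ=n^{1/d}\fX_{n-1}.
\end{align*}
Let $X,X'$ be two further independent points with density $f$, and put $Y=n^{1/d}X$, $Y'=n^{1/d}X'$. By the Mecke formula or by exchangeability,
\begin{equation}\label{Mecke}
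\Ex\Big[\sum_{y\in\zeta_n}h(y,\zeta_n\setminus\{y\})\Big]=n\,\Ex[h(Y,\zeta_n^\circ)].
\end{equation}

For $q\in[0,1]$, the \emph{resampled} process $\zeta^q$ of a process $\zeta$ is defined as follows. Give the points $y\in\zeta$ independent Bernoulli$(q)$ marks $\xi_y$, and keep those with $\xi_y=1$. If $\zeta$ is binomial, replace each of the other points by a fresh sample point. If $\zeta$ is Poisson, erase them and add an independent Poisson process with $1-q$ times the intensity. In both cases $\zeta^q$ has the law of $\zeta$.

Finally, let $\Pi$ be a point process which, given $X$, has the law of $\cP(f(X))$, and let $\Pi^q$ be its resampled version given $X$.

\subsection{A covariance identity}
\begin{lemma}\label{lem:cov}
Suppose that $D_YF(\zeta_n^\circ)$ and $D_Y\Phi(\zeta_n^\circ)$ are square integrable. Then so are $F(\zeta_n)$ and $\Phi(\zeta_n)$, and
\begin{equation}\label{cov}
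\Cov[\Phi(\zeta_n),F(\zeta_n)]=n\int_0^1\Ex\big[(D_Y\Phi-\iota D_{Y'}\Phi)(\zeta_n^{\circ,q})\,D_YF(\zeta_n^\circ)\big]dq.
\end{equation}
\end{lemma}
\begin{proof}
First let $F$ and $\Phi$ be bounded. The Poisson case is \cite[Theorem~20.2]{LP}. In the binomial case, the covariance is the increment over $[0,1]$ of the polynomial $q\mapsto\Ex[\Phi(\zeta_n^q)F(\zeta_n)]$, whose derivative is
\[
n\,\Ex\big[(D_Y\Phi-D_{Y'}\Phi)(\zeta_n^{\circ,q})\,F(\zeta_n^\circ\cup\{Y\})\big].
\]
By the symmetry between $Y$ and $Y'$, we may subtract $F(\zeta_n^\circ)$ from the last factor.

In general $|D_y[F]_K|\le|D_yF|$, so the variances of $[F(\zeta_n)]_K$ are bounded in $K$. By Fatou's lemma, the difference of two independent copies of $F(\zeta_n)$ is in $L^2$. Then so is $F(\zeta_n)$, by Fubini's theorem. The same holds for $\Phi$, and \eqref{cov} follows by dominated convergence.
\end{proof}

The next inequality is the analogue, for our point processes, of the one proved in \cite{IHV} on the discrete cube.

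\begin{lemma}\label{lem:vector}
Let $F=(F_1,\dots,F_m)$, where each $F_i$ is as in Lemma~{\rm\ref{lem:cov}}. For every seminorm on $\R^m$,
\[
\Ex\big\|F(\zeta_n)-\Ex[F(\zeta_n)]\big\|\le\int_0^1\Ex\Big\|\sum_{y\in\zeta_n}(\xi_y-q)D_yF(\zeta_n\setminus\{y\})\Big\|\frac{dq}{q(1-q)}.
\]
\end{lemma}
\begin{proof}
Choose a measurable $\Phi$ with values in the dual unit ball such that $\langle\Phi,F-\Ex[F(\zeta_n)]\rangle=\|F-\Ex[F(\zeta_n)]\|$. The left side is then $\sum_i\Cov[\Phi_i(\zeta_n),F_i(\zeta_n)]$. Applying \eqref{Mecke} and distinguishing the two values of the mark of $Y$, we get
\begin{align*}
&\Ex\Big[\Phi_i(\zeta_n^q)\sum_{y\in\zeta_n}(\xi_y-q)D_yF_i(\zeta_n\setminus\{y\})\Big]\\
&\qquad=q(1-q)\,n\,\Ex\big[(D_Y\Phi_i-\iota D_{Y'}\Phi_i)(\zeta_n^{\circ,q})D_YF_i(\zeta_n^\circ)\big].
\end{align*}
Insert this into \eqref{cov} and sum over $i$.
\end{proof}

\subsection{Local limits}
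\begin{lemma}\label{lem:local}
Fix $R$ and $q$. Let $\phi$ and $\psi$ be bounded measurable functions which depend on their arguments only through the points in $B_R$. Then, in $L^2$,
\begin{align*}
\int\phi(\zeta_n^\circ-n^{1/d}x,\zeta_n^{\circ,q}-n^{1/d}x)f(x)dx&\to\Ex[\phi(\Pi,\Pi^q)],\\
\frac1n\sum_{y\in\zeta_n}\psi((\zeta_n\setminus\{y\})-y)&\to\Ex[\psi(\Pi)].
\end{align*}
Moreover, if $x$ is a Lebesgue point of $f$, then $(\zeta_n^\circ-n^{1/d}x)\cap B_R$ converges in total variation to $\cP(f(x))\cap B_R$.
\end{lemma}
\begin{proof}
Let $x\ne x'$ be Lebesgue points. Then $f(x+n^{-1/d}\,\cdot)\to f(x)$ in $L^1(B_R)$, and likewise at $x'$. The balls $B_R(n^{1/d}x)$ and $B_R(n^{1/d}x')$ are eventually disjoint, and $Y$ falls in their union with probability $\pi_n=O(1/n)$.

The kept, discarded and new points form three independent Poisson processes or, given the marks, three independent samples. The sample sizes, divided by $n$, tend to $q$, $1-q$ and $1-q$. By Le Cam's inequality, the restriction of each sample to the two balls is within total variation distance $n\pi_n^2$ of a Poisson process. The distance between two Poisson processes is at most the $L^1$ distance between their intensities. Hence the pairs of configurations seen in the two balls converge in total variation to independent pairs, namely $\cP(f(x))$ and $\cP(f(x'))$ with their resampled versions. The same is true with $n-2$ sample points.

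Integrating against $f(x)f(x')$ shows that the first and second moments of each expression converge to the claimed limit and its square. For the sum we use \eqref{Mecke} and its two-point version; the diagonal contributes $O(1/n)$.
\end{proof}

\section{Central limit theorems}

\subsection{Poisson and binomial point processes}
Let $H$ be translation-invariant, and fix one of the two models. Put
\[
\Delta_n=D_YH(\zeta_n^\circ),\qquad\Delta_{n,R}=D_YH(\zeta_n^\circ\cap B_R(Y)).
\]
In the binomial model, $\Delta_n$ has the law of $H(n^{1/d}\fX_n)-H(n^{1/d}\fX_{n-1})$. We use two conditions.
\begin{itemize}
\item[(S)] For every $\eps>0$, $\lim_{R\to\infty}\limsup_{n\to\infty}\Prob(|\Delta_n-\Delta_{n,R}|>\eps)=0$.
\item[(U)] The sequence $\{\Delta_n^2\}$ is uniformly integrable.
\end{itemize}

\begin{theorem}\label{thm:CLT}
Let $f$ be any probability density, and assume {\rm(S)} and {\rm(U)}. Then, as $R\to\infty$, $D_0H(\Pi\cap B_R)$ and $D_0H(\Pi^q\cap B_R)$ converge in probability to square integrable variables $\Delta$ and $\Delta^q$. With
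\[
s^2=\int_0^1\Ex[\Delta\Delta^q]\,dq-\iota\,\Ex[\Delta]^2,
\]
we have, as $n\to\infty$,
\[
\frac{\Var[H(\zeta_n)]}n\to s^2,\qquad\frac{H(\zeta_n)-\Ex[H(\zeta_n)]}{\sqrt n}\dto\Normal(0,s^2).
\]
If $\Delta$ is not almost surely constant, then $s^2>0$.
\end{theorem}

\begin{remark}
Recall that $H$ is \emph{strongly stabilizing} on $\cP(\lambda)$ if, for some almost surely finite $\tau$, the value $D_0H((\cP(\lambda)\cap B_\tau)\cup A)$ is the same for all finite $A\subset\R^d\setminus B_\tau$. If this holds at $\lambda=f(x)$ for $f$-almost every $x$, then (S) holds in both models. Indeed, given $X=x$, the last statement of Lemma~\ref{lem:local} yields a coupling which shows that $\limsup_n\Prob(\Delta_n\ne\Delta_{n,R}\mid X=x)\le\Prob(\tau>R)$. Now integrate in $x$ and let $R\to\infty$.

The moment conditions in \cite{Trinh} bound $\Ex|\Delta_n|^p$ for some $p>2$, and so imply (U). Thus Theorem~\ref{thm:CLT} contains Theorem~3.2 and the binomial CLT of \cite{Trinh}. (In the Poisson model $n$ may be real, so the normalization $\int f=1$ is no restriction.)
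\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:CLT}]
Write $\Delta_{\infty,R}=D_0H(\Pi\cap B_R)$. By Lemma~\ref{lem:local}, bounded measurable functions of $(\Delta_{n,R},\Delta_{n,R'})$ have expectations converging to those for $(\Delta_{\infty,R},\Delta_{\infty,R'})$. So (S) shows that $\Delta_{\infty,R}$ is Cauchy in probability. It also gives $\Ex[[\Delta]_K^2]\le\sup_n\Ex[\Delta_n^2]$ for every $K$, whence $\Delta\in L^2$. Using (U), we obtain
\begin{equation}\label{approx}
\lim_{K\to\infty}\limsup_{R\to\infty}\Big(\|\Delta-[\Delta_{\infty,R}]_K\|_2+\limsup_{n\to\infty}\|\Delta_n-[\Delta_{n,R}]_K\|_2\Big)=0.
\end{equation}

Define
\[
\Gamma_n(q)=\Ex\big[(D_YH-\iota D_{Y'}H)(\zeta_n^{\circ,q})\,D_YH(\zeta_n^\circ)\,\big|\,\zeta_n^\circ,\zeta_n^{\circ,q}\big]
\]
and $\gamma(q)=\Ex[\Delta\Delta^q]-\iota\Ex[\Delta]^2$. If the add one costs are replaced by their localized and truncated versions, $\Gamma_n(q)$ becomes one integral of the type in Lemma~\ref{lem:local} minus $\iota$ times a product of two such integrals. By \eqref{approx} and the Cauchy--Schwarz inequality, the replacement causes an arbitrarily small error in $L^1$. Hence $\Gamma_n(q)\to\gamma(q)$ in $L^1$. Since $\Ex|\Gamma_n(q)|\le2\Ex[\Delta_n^2]$, it follows that
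\begin{equation}\label{Gamma}
\int_0^1\Ex|\Gamma_n(q)-\gamma(q)|\,dq\to0.
\end{equation}
Together with \eqref{cov}, this proves the convergence of the variances.

Next let $Z=(H-\Ex[H(\zeta_n)])/\sqrt n$, $\Phi=e^{itZ}$ and $\varphi_n(t)=\Ex[\Phi(\zeta_n)]$. We have $D_y\Phi=\Phi\cdot(e^{itD_yH/\sqrt n}-1)$ and $|e^{iu}-1-iu|\le\min(2|u|,u^2)$. So \eqref{cov} gives
\[
\varphi_n'(t)=i\Cov[\Phi(\zeta_n),Z(\zeta_n)]=-t\int_0^1\Ex[\Phi(\zeta_n^{\circ,q})\Gamma_n(q)]\,dq+e_n(t),
\]
where
\[
|e_n(t)|\le2\|\Delta_n\|_2\,\big\|\Delta_n\min(2|t|,t^2|\Delta_n|/\sqrt n)\big\|_2.
\]
This tends to zero by (U). Also $|\Ex[\Phi(\zeta_n^{\circ,q})]-\varphi_n(t)|\le|t|\,\Ex|\Delta_n|/\sqrt n$. By \eqref{Gamma}, $\varphi_n'(t)+ts^2\varphi_n(t)\to0$ locally uniformly, and therefore $\varphi_n(t)\to e^{-s^2t^2/2}$.

Finally, $\Delta$ and $\Delta^q$ are independent and identically distributed given $X$ and the kept points. Hence $\gamma(q)\ge\Ex[\Delta\Delta^q]-\Ex[\Delta]^2\ge0$. By \eqref{approx}, $\Delta^q\to\Delta$ in $L^2$ as $q\to1$, so the middle expression tends to $\Var[\Delta]$. This proves the last assertion.
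\end{proof}

\subsection{One-parameter families}
Let $\{H_r\}_{r\in[0,T]}$ be translation-invariant, integer-valued functionals. Suppose that $r\mapsto H_r(\fX)$ is a right-continuous step function and that $\sup_r|H_r(\zeta_n)|$ is integrable for each $n$. Let $v_y(\fX)$ be the sum of $|D_yH_0(\fX)|$ and the total variation of $r\mapsto D_yH_r(\fX)$ on $[0,T]$. The two conditions now read as follows.
\begin{itemize}
\item[(S$'$)] For all $r_0\in[0,T]$ and $\delta>0$, there are a neighborhood $I$ of $r_0$ in $[0,T]$, a radius $R$ and a measurable set $\cG$ with $\Prob(\Pi\cap B_R\in\cG)>1-\delta$, such that $D_0H_r(\fX)=D_0H_{r_0}(\fX\cap B_R)$ whenever $r\in I$, $0\notin\fX$ and $\fX\cap B_R\in\cG$.
\item[(U$'$)] The sequence $\{v_Y(\zeta_n^\circ)^2\}$ is uniformly integrable.
\end{itemize}

\begin{theorem}\label{thm:FCLT}
Let $f$ be any probability density, and assume {\rm(S$'$)} and {\rm(U$'$)}. Then $Z_n(r)=(H_r(\zeta_n)-\Ex[H_r(\zeta_n)])/\sqrt n$ converges in distribution in $D[0,T]$ to a centered Gaussian process with continuous paths. Its covariance is
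\[
\int_0^1\Ex[\Delta(r)\Delta^q(r')]\,dq-\iota\,\Ex[\Delta(r)]\,\Ex[\Delta(r')],
\]
where $\Delta(r)$ and $\Delta^q(r)$ are the limiting add one costs of $H_r$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, (S$'$) implies (S) for each $H_r$. Conditions (S) and (U) pass to linear combinations, so Theorem~\ref{thm:CLT} gives the convergence of finite-dimensional distributions.

For tightness, fix $\delta>0$. By compactness, there is a partition $0=r_0<\dots<r_J=T$ such that each $I_j=[r_{j-1},r_j]$ lies in one of the neighborhoods in (S$'$). Consider the seminorm
\[
\|a\|=\max_j\sup_{r\in I_j}|a(r)-a(r_{j-1})|.
\]
For $y\in\zeta_n$, put $a_y(r)=D_yH_r(\zeta_n\setminus\{y\})$ and $v_y=v_y(\zeta_n\setminus\{y\})$. Let $M$ be the number of points of $\zeta_n$, and let $M_j$ be the number of $y$ for which $a_y$ is not constant on $I_j$. By (S$'$) and Lemma~\ref{lem:local},
\begin{equation}\label{Mj}
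\limsup_{n\to\infty}n^{-1}\Ex[\max_jM_j]\le\delta.
\end{equation}

Condition on $\zeta_n$, write $\Ex_\xi$ for the expectation over the marks, and set $w=q(1-q)$. The function $a_y-a_y(0)$ is a sum of $u_y\le v_y$ unit steps $\pm\one_{[t,T]}$. It is therefore $u_y$ times the mean of a uniformly chosen step. Choose one step independently for each $y$, and order the points by the times of their steps. Jensen's inequality and Doob's $L^2$ inequality give, for any integer $K$,
\[
\Ex_\xi\Big\|\sum_{y:\,v_y>K}(\xi_y-q)a_y\Big\|\le C\Big(w\sum_{y:\,v_y>K}v_y^2\Big)^{1/2}.
\]

For the other points, treat the $l$th steps separately for each $l\le K$. Suppose that $m_j$ of these steps occur in $(r_{j-1},r_j]$. Then $m_j\le M_j$ and $\sum_jm_j\le M$. By Doob's $L^4$ inequality, the supremum over $I_j$ of the corresponding partial sums has fourth moment at most $C(w^2m_j^2+wm_j)$. Summing over $j$, and then over $l$, we obtain
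\[
\Ex_\xi\Big\|\sum_{y:\,v_y\le K}(\xi_y-q)a_y\Big\|\le CK\big(w^2M\max_jM_j+wM\big)^{1/4}.
\]

Both $w^{-1/2}$ and $w^{-3/4}$ are integrable over $q\in(0,1)$. Apply Lemma~\ref{lem:vector} to finite sets of parameters which contain the $r_j$ and increase to a dense set. With \eqref{Mecke} and \eqref{Mj}, this yields
\[
\limsup_{n\to\infty}\Ex\|Z_n\|\le C\sup_n\Ex\big[v_Y(\zeta_n^\circ)^2;\,v_Y(\zeta_n^\circ)>K\big]^{1/2}+CK\delta^{1/4},
\]
where $C$ is absolute. The right side is made arbitrarily small by choosing first $K$ and then $\delta$. Moreover, $|Z_n(r)-Z_n(r')|\le3\|Z_n\|$ whenever $|r-r'|\le\min_j|I_j|$. Thus the uniform modulus of continuity of $Z_n$ is asymptotically small in probability. This implies tightness and the continuity of the limit \cite[Theorem~15.5]{Billingsley}.
\end{proof}

\section{CLT for Betti numbers}

Let $d\ge2$ and $0\le k\le d-1$, and fix a field $\F$. The \v Cech complex $\cC(\fX,r)$ is the nerve of the balls $B_r(x)$, $x\in\fX$, and is homotopy equivalent to their union. Denote its $k$th Betti number over $\F$ by $\beta_k(\fX,r)$. The thermodynamic regime corresponds to the study of $\beta_k(\zeta_n,r)$.

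In Lemma~\ref{lem:stab} we define a set $\cE\subset(0,\infty)$, depending only on $d$, $k$ and $\F$, and prove that it is countable. Call $r>0$ \emph{regular} if $\Prob(r^df(X)\in\cE)=0$. Then all but countably many radii are regular, and all are regular if the law of $f(X)$ has no atoms. The lemma also shows that $\cE$ is empty if $\beta_0(\cdot,r),\dots,\beta_k(\cdot,r)$ are strongly stabilizing on $\cP(\lambda)$ for all $\lambda,r>0$. This strong stabilization is known in the following cases:
\begin{itemize}
\item $k=0$, by the uniqueness of the infinite cluster, and $d=2$, by \cite{YSA} (see \cite[Section~4]{Trinh} for both);
\item $\F=\F_2$, for all $d$ and $k$, by the first main theorem of \cite{KP}.
\end{itemize}
In these cases, every radius is regular for every density.

\begin{theorem}\label{thm:Betti}
Assume that $f\in L^2(\R^d)$, or that $k=0$ and $f$ is arbitrary. Put $Z_n(r)=(\beta_k(\zeta_n,r)-\Ex[\beta_k(\zeta_n,r)])/\sqrt n$. In both models the following hold.
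\begin{itemize}
\item[\rm(i)] If $r$ is regular, then $\Var[Z_n(r)]\to s_k^2(r)>0$ and $Z_n(r)\dto\Normal(0,s_k^2(r))$.
\item[\rm(ii)] If all $r\in(0,T]$ are regular, then $Z_n$ converges in distribution in $D[0,T]$ to a centered Gaussian process with continuous paths.
\end{itemize}
The variance and covariance are those of Theorems~{\rm\ref{thm:CLT}} and~{\rm\ref{thm:FCLT}}. For $d=2$, statement {\rm(i)} holds for all $r>0$ and all $f\in L^{4/3}(\R^2)$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $1\le k\le d-1$, $r>0$ and $1\le p<2d/(d+1)$. There is a compactly supported probability density $f\in L^p(\R^d)$ such that, in both models, $(\beta_k(\zeta_n,r)-c_n)/\sqrt n$ is not tight for any choice of constants $c_n$.
\end{theorem}

For $d=2$, the second theorem also shows that (U) cannot be dropped from Theorem~\ref{thm:CLT}, even under strong stabilization. Below, $C$ and $c$ are positive constants that do not depend on $n$ or $f$.

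\subsection{Stabilization}
Let $S_j$ be the number of $j$-simplices of a complex and $\rho_j$ the rank of its boundary map $\partial_j$, with $\rho_0=0$. Then
\begin{equation}\label{ranks}
\beta_k=S_k-\rho_k-\rho_{k+1}.
\end{equation}
Fix $j\ge1$, $r>0$ and $b>2r$. For $A\subset\R^d$, let $\rho^A(\fX)$ be the rank of the matrix of $\partial_j$ on $\cC(\fX,r)$ when only the rows of simplices with all vertices in $A$ are retained. Write $\rho=\rho^{\R^d}$. For $0\notin\fX$,
\[
D_0\rho^A(\fX)=\dim\,(V+W)/W.
\]
Here $V$ is spanned by the boundaries of the $j$-simplices of $\cC(\fX\cup\{0\},r)$ containing $0$. The space $W$ is spanned by the boundaries of the $j$-simplices of $\cC(\fX,r)$ and by all $j$-element sets not contained in $A$.

The space $V$ depends only on $\fX\cap B_b$. Hence $D_0\rho^A(\fX)$ is nondecreasing in $A$ and nonincreasing in $\fX\setminus B_b$. It is unaffected by points at distance more than $b$ from $A$, since all rows of a simplex through such a point are deleted. For $R>b$ and finite $\fX$, we deduce that
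\begin{equation}\label{sandwich}
\Delta_R^-:=D_0\rho^{B_{R-b}}(\fX\cap B_R)\le D_0\rho(\fX)\le D_0\rho(\fX\cap B_R)=:\Delta_R^+.
\end{equation}
For locally finite $\fX$, these integers are monotone in $R$. Their limits $\Delta^-\le\Delta^+$ do not depend on $b$ and lie between $0$ and the number of $j$-simplices at the origin. By scaling, whether $\Delta^-=\Delta^+$ almost surely on $\cP(\lambda)$ depends only on $\lambda r^d$.

\begin{lemma}\label{lem:stab}
Let $\cE$ be the set of values $\lambda r^d>0$ for which $\Delta^-<\Delta^+$ with positive probability on $\cP(\lambda)$, for some $j\in\{k,k+1\}$ with $j\ge1$. Then $\cE$ is countable. If $\beta_0(\cdot,r),\dots,\beta_k(\cdot,r)$ are strongly stabilizing on $\cP(\lambda)$, then $\lambda r^d\notin\cE$.
\end{lemma}
\begin{proof}
Take $A=B_{L-b}$ and $F=\rho-\rho^A$, evaluated on $\cP(\lambda)\cap B_L$. As $F$ is at most the number of deleted rows, $\Ex_\lambda[F]=O(L^{d-1})$. The monotonicity properties show that $D_yF\ge0$ for all $y$. For $y\in A$ they show that $D_yF$ is at least the value of $\Delta^+-\Delta^-$ on $\cP(\lambda)-y$. By the Margulis--Russo formula \cite[Chapter~19]{LP},
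\[
|A|\int_0^\Lambda\Ex_\lambda[\Delta^+-\Delta^-]\,d\lambda\le\int_0^\Lambda\!\!\int_{B_L}\Ex_\lambda[D_yF]\,dy\,d\lambda=\Ex_\Lambda[F]=O(L^{d-1}).
\]
Letting $L\to\infty$, we find that $\Delta^+=\Delta^-$ almost surely for almost every $\lambda$.

Let $h^\pm(\lambda)$ be the mean of $\Delta^\pm$ for a Poisson process with intensity $1$ in $B_b$ and $\lambda$ outside. The law of this process is equivalent to that of $\cP(\lambda)$. So $\Delta^+=\Delta^-$ almost surely on $\cP(\lambda)$ if and only if $h^+(\lambda)=h^-(\lambda)$. Both functions are nonincreasing, and for almost every $\lambda'>\lambda$,
\[
h^+(\lambda)\ge h^-(\lambda)\ge h^-(\lambda')=h^+(\lambda').
\]
Thus $h^+(\lambda)=h^-(\lambda)$ wherever $h^+$ is right-continuous. This excludes only countably many $\lambda$.

Under the last hypothesis, $\rho_1,\dots,\rho_{k+1}$ are strongly stabilizing on $\cP(\lambda)$, by \eqref{ranks} and induction. By equivalence of laws, the modified process also has a finite radius of stabilization $\tau$. Raising its outer intensity from $\lambda$ to $\lambda'$ adds no point in $B_\tau$ with probability tending to one as $\lambda'\downarrow\lambda$, and then $\Delta^+$ is unchanged. So $h^+$ is right-continuous at $\lambda$, by dominated convergence.
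\end{proof}

\begin{lemma}\label{lem:Sprime}
For $H_r=\beta_k(\cdot,r)$, the requirement in {\rm(S$'$)} is met at $r_0=0$ and at every regular $r_0\in(0,T]$.
\end{lemma}
\begin{proof}
At $r_0=0$, take $I=[0,\eps]$ and require that $B_{2\eps}$ be empty, with $\eps$ small. Let $r_0$ be regular, and take $b=2T+1$. Choose $R$ so that, with probability greater than $1-\delta/2$, we have $\Delta_R^-=\Delta_R^+$ on $\Pi$ at radius $r_0$ for the relevant $j$. Almost surely no simplex of $(\Pi\cap B_R)\cup\{0\}$ enters exactly at $r_0$. So we can choose $I$ such that, with probability greater than $1-\delta/2$, the \v Cech complex of this set is constant on $I$. On both events, $\Delta_R^-$ and $\Delta_R^+$ are equal and constant on $I$. The claim follows from \eqref{ranks} and \eqref{sandwich}.
\end{proof}

\subsection{Moments for square integrable densities}
For $g\ge0$, let $G_t(z)$ be the integral of $g$ over $B_t(z)$, and let $m_t(z)$ be its integral over the sphere $\partial B_t(z)$ with respect to surface measure.

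\begin{lemma}\label{lem:sphere}
For nonnegative $g\in L^1\cap L^2(\R^d)$ and $t>0$,
\[
\int e^{-G_t(z)/4}\,m_t(z)^{d+1}dz\le C\,t^{d-1}\int g^2.
\]
\end{lemma}
\begin{proof}
By dilation we may take $t=1$. It suffices to prove that
\begin{equation}\label{sphere}
\int_{\{G_1\le1\}}m_1^{d+1}\le C\int g^2.
\end{equation}
Indeed, applying this to $g/s$ gives $\int_{\{G_1\le s\}}m_1^{d+1}\le Cs^{d-1}\int g^2$, which we integrate against $e^{-s/4}ds$.

Choose a polynomial $\psi$ with $\int_0^1\psi=1$ and $\int_0^1u^i\psi(u)du=0$ for $1\le i\le d-1$. Let $a=2\max_{[0,1]}|\psi|$. For $\eps\le1/2$, put
\[
A_\eps=\int_0^1\psi(u)\,m_{1-\eps u}\,du.
\]
Only spheres inside the unit ball occur here, so $|A_\eps|\le aG_1/(2\eps)$.

Let $\nu_s$ be the surface measure on $\partial B_s$, so that $m_s=g*\nu_s$, and write $\langle\omega\rangle=1+|\omega|$. All derivatives of $\hat\nu_1$ are $O(\langle\omega\rangle^{-(d-1)/2})$ \cite[Chapter~VIII]{Stein}. Since $\hat\nu_s(\omega)=s^{d-1}\hat\nu_1(s\omega)$, we have $|\partial_s^i\hat\nu_s(\omega)|\le C\langle\omega\rangle^{i-(d-1)/2}$ for $s\in[1/2,1]$ and $0\le i\le d$. By Taylor's formula and the choice of $\psi$, the Fourier transform of $m_1-A_\eps$ is $\hat g\,\mu_\eps$, where
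\[
|\mu_\eps(\omega)|\le C\langle\omega\rangle^{-(d-1)/2}\min(1,\eps\langle\omega\rangle)^d.
\]

Let $\lambda\ge2a$. On the set $\{G_1\le1,\,m_1>\lambda\}$ we have $m_1-A_{a/\lambda}>\lambda/2$. By the Chebyshev inequality and Plancherel's theorem,
\begin{align*}
&\int_{2a}^\infty\lambda^d\,|\{G_1\le1,\,m_1>\lambda\}|\,d\lambda\\
&\quad\le C\int|\hat g(\omega)|^2\langle\omega\rangle^{1-d}\int_0^\infty\lambda^{d-2}\min(1,\langle\omega\rangle/\lambda)^{2d}\,d\lambda\,d\omega\le C\int g^2.
\end{align*}
For $\lambda<2a$, use $|\{m_1>\lambda\}|\le\lambda^{-2}\|m_1\|_2^2\le C\lambda^{-2}\|g\|_2^2$. Since $d\ge2$, this proves \eqref{sphere}.
\end{proof}

Call a ball \emph{empty} for $\fX$ if its interior contains no point of $\fX$. Let $\cR_y(\fX)$ be the family of nonempty sets $\sigma\subset\fX$ which lie on the boundary of an empty closed ball that contains $y$ and has radius at most $T$.

\begin{lemma}\label{lem:variation}
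For $H_r=\beta_k(\cdot,r)$ and $y\notin\fX$, we have $v_y(\fX)\le C(1+\#\cR_y(\fX))$. If $k=0$, then $v_y(\fX)\le C$.
\end{lemma}
\begin{proof}
The alpha complex of radius $r$ consists of the sets lying on the boundary of an empty ball of radius at most $r$. It is homotopy equivalent to the union of balls \cite{Edelsbrunner}, so we may apply \eqref{ranks} to it. Call a simplex exceptional if it is $\{y\}$, or is $\sigma$ or $\sigma\cup\{y\}$ with $\sigma\in\cR_y(\fX)$. There are at most $e=1+2\#\cR_y(\fX)$ of these. Up to radius $T$, every other simplex enters the alpha complexes of $\fX$ and of $\fX\cup\{y\}$ at the same radius.

Let $W_r$ be the span of the boundaries of the non-exceptional $j$-simplices present at radius $r$. In either filtration, $\rho_j-\dim W_r$ is the dimension of the span of the exceptional boundaries modulo $W_r$. It is nonnegative, and it increases only when exceptional simplices enter, by at most one for each. So its initial value plus its total variation is at most $2e$. The term $\dim W_r$ cancels in the add one cost, as does the number of non-exceptional $k$-simplices. This proves the first bound.

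For $k=0$, the quantity $1-D_yH_r$ counts the components of $\cC(\fX,r)$ adjacent to $y$. Cover $\R^d$ by finitely many cones with apex $y$ and angular diameter less than $\pi/3$. The count increases only when an edge from $y$ appears. In each cone only the first such edge can increase it, since a later neighbor is already adjacent to the first. Hence the total variation is bounded.
\end{proof}

\begin{lemma}\label{lem:Delaunay}
If $f\in L^2(\R^d)$, then $\{(\#\cR_Y(\zeta_n^\circ))^2\}$ is uniformly integrable.
\end{lemma}
\begin{proof}
Let $g=f(\cdot/n^{1/d})$ and $K\ge1$. Call a point \emph{heavy} if $g>K$ there, and \emph{light} otherwise. Put $g^*=g\one_{\{g>K\}}$ and $f^*=f\one_{\{f>K\}}$. Almost surely, the members of $\cR_y(\zeta_n^\circ)$ have at most $d+1$ points, all in $B_{2T}(y)$. For fixed $K$, the number of members consisting of light points therefore has moments of all orders, bounded uniformly in $n$ and $y$. Let $\cR_y^*$ be the family of the remaining members. It suffices to show that, for $n\ge2d+4$,
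\begin{equation}\label{heavy}
\Ex[(\#\cR_Y^*)^2]\le C\big(\|f^*\|_2^{2/(d+1)}\|f\|_2^{2d/(d+1)}+\|f^*\|_1\big),
\end{equation}
because the right side tends to zero as $K\to\infty$.

Let $\eta$ be an independent copy of $\cP(1)$, and let $\kappa=|B_1|$. Let $\cT_y$ be the set of Delaunay $d$-simplices of $\zeta_n^\circ\cup\eta$ which have a heavy vertex and whose closed circumball contains $y$. Given $\zeta_n^\circ$, a ball witnessing that $\sigma\in\cR_y^*$ is also empty for $\eta$ with probability at least $e^{-\kappa T^d}$. Suppose this happens. The centers of the empty balls through $\sigma$ form a face of the Voronoi diagram of $\zeta_n^\circ\cup\eta$, which is a bounded polytope. The condition that the ball contain $y$ defines a closed half-space of centers. This half-space meets the polytope, so it contains a vertex. Thus $\sigma$ is a face of a member of $\cT_y$. It follows that $\#\cR_y^*\le C\,\Ex[\#\cT_y\mid\zeta_n^\circ]$, and by Jensen's inequality,
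\[
\Ex[(\#\cR_y^*)^2]\le C\,\Ex[(\#\cT_y)^2].
\]

Denote the volume and circumradius of a simplex $\Sigma$ by $|\Sigma|$ and $t_\Sigma$, and put $w(t)=t^{-1}(1+t)^{-d}$. The members of $\cT_y$ with $t_\Sigma\le t$ have disjoint interiors and lie in $B_{2t}(y)$. Consequently,
\[
\sum_{\Sigma\in\cT_y}|\Sigma|\,w(t_\Sigma)\le C\sum_{i\in\Z}2^{id}w(2^i)\le C,
\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
(\#\cT_y)^2\le C\sum_{\Sigma\in\cT_y}\frac1{|\Sigma|\,w(t_\Sigma)}.
\end{equation}

Parametrize $d+1$ points $x_0,\dots,x_d$ by their circumcenter $z$, their circumradius $t$ and their positions on $\partial B_t(z)$. The spherical Blaschke--Petkantschin formula \cite[Theorem~7.3.1]{SW} states that
\[
dx_0\cdots dx_d=d!\,t^{-d}\,|\Sigma|\;dz\,dt\,dS(x_0)\cdots dS(x_d),
\]
where $dS$ is surface measure. The factor $|\Sigma|$ cancels the one in \eqref{CS}. The factorial moment densities of $\zeta_n^\circ\cup\eta$ are bounded by products of $g+1$, and $g+1\le2g^*$ at a heavy point. Given the vertices, the circumball is empty with probability at most $\exp(-G_t(z)/2-\kappa t^d)$. In the binomial model this holds because at least $n/2$ sample points remain. Finally, integrating $g(y)$ over the circumball gives $G_t(z)$. Writing $G_t^*,m_t^*$ for the integrals of $g^*$, we obtain
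\[
n\,\Ex[(\#\cR_Y^*)^2]\le C\int_0^\infty\frac{e^{-\kappa t^d}}{t^dw(t)}\int G_te^{-G_t/2}\,m_t^*\,\big(m_t^d+t^{d(d-1)}\big)\,dz\,dt.
\]

We have $G_te^{-G_t/2}\le Ce^{-G_t/4}$ and $G_t^*\le G_t$. By H\"older's inequality and Lemma~\ref{lem:sphere}, applied to $g^*$ and to $g$,
\[
\int e^{-G_t/4}m_t^*m_t^d\,dz\le Ct^{d-1}\|g^*\|_2^{2/(d+1)}\|g\|_2^{2d/(d+1)}.
\]
Also $\int m_t^*\,dz=Ct^{d-1}\|g^*\|_1$. Since $t^{d-1}/(t^dw(t))=(1+t)^d$, the integral over $t$ converges. The change of variables from $g$ to $f$ produces a factor $n$, and \eqref{heavy} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Betti}{\rm(i)} and {\rm(ii)}]
Lemmas~\ref{lem:variation} and~\ref{lem:Delaunay} give (U$'$) for every $T$, and hence (U). Lemma~\ref{lem:Sprime} gives (S) at each regular radius, and (S$'$) under the hypothesis of (ii). So Theorems~\ref{thm:CLT} and~\ref{thm:FCLT} apply.

It remains to check that $\Delta$ is not constant. If the origin is isolated, then $\Delta=\one_{\{k=0\}}$. For $k=0$, a single neighbor gives $\Delta=0$. For $k\ge1$, we have $\Delta=1$ if the component of the origin is close to a regular $(k+1)$-simplex with circumradius slightly larger than $r$. Each of these events has positive probability.
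\end{proof}

\subsection{The planar case}
The last statement of Theorem~\ref{thm:Betti} follows in the same way from the next lemma.

\begin{lemma}
If $d=2$ and $f\in L^{4/3}(\R^2)$, then $\beta_1(\cdot,r)$ satisfies {\rm(U)}.
\end{lemma}
\begin{proof}
By scaling, let $r=1$. We may assume that $n\ge4$. A \emph{corner} of $\fX$ is the center of an empty unit disc with two points of $\fX$ on its boundary. A point of $\fX$ is \emph{exposed} if it lies on the boundary of an empty unit disc. For $y\in\zeta_n$, let $V_y$ be the number of points in $B_1(y)$ that are corners of $\zeta_n$ or of $\zeta_n\setminus\{y\}$.

The number $\beta_1$ counts the bounded components of the complement of the union of discs. If $B_1(y)$ meets no other disc, adding it does not change $\beta_1$. Otherwise, each component affected by the addition, before or after it, has on its boundary a corner counted by $V_y$. Each corner borders only one such component at a time. Hence $|D_y\beta_1(\zeta_n\setminus\{y\},1)|\le V_y$.

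Let $Q$ be a unit lattice square, $Q^+=Q+B_2$ and $\Theta_Q=\sum_{y\in\zeta_n\cap Q}V_y$. Obtain $\tilde\zeta$ by retaining each point of $\zeta_n\cap Q^+$ independently with probability $1/2$. A center contributing to $\Theta_Q$ is counted at most twice, and it is a corner of $\tilde\zeta$ with conditional probability at least $1/8$. The pairs that define corners are Delaunay edges between exposed points. They form a planar graph, so there are at most six times as many corners as exposed points.

Define heavy and light points as in Lemma~\ref{lem:Delaunay}. An exposed point stays exposed when other points are removed. Therefore
\begin{equation}\label{Theta}
\Theta_Q\le C\big(L_Q+\Ex[E_Q\mid\zeta_n]\big),
\end{equation}
where $L_Q$ counts the light points of $\zeta_n\cap Q^+$ and $E_Q$ counts the exposed points of the heavy part of $\tilde\zeta$. We claim that
\begin{equation}\label{exposed}
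\Ex[E_Q^2]\le CM,\qquad M=\int_{Q^+}(g^*)^{4/3}.
\end{equation}

The number of heavy points of $\tilde\zeta$ at which $g>M^{3/2}$ has mean at most $\min(M,\sqrt M)$, and so has second moment at most $2M$. Consider the process formed by the other heavy points. Its intensity is $g'/2$, where $g'=g^*\one_{Q^+\cap\{g\le M^{3/2}\}}$, and $\int(g')^2\le M^2$. Let $N$ be its number of corners. An exposed point either belongs to a corner or has an isolated disc. There are at most $C$ isolated discs, and the process is nonempty with probability at most $M$. So it is enough to show that $\Ex[N^2]\le CM$.

Let $z$ be a corner, with points $z+u$ and $z+u'$. The triangle spanned by these three points lies in the Voronoi cell of $z$ relative to the set of corners. These triangles thus have disjoint interiors, and $\sum_z|\det(u,u')|\le C$. The map $(z,u,u')\mapsto(z+u,z+u')$ has Jacobian $|\det(u,u')|$. With $G_1,m_1$ formed from $g'$, the Cauchy--Schwarz inequality gives
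\begin{align*}
\Ex[N^2]&\le C\,\Ex\Big[\sum_z\frac1{|\det(u,u')|}\Big]\le C\int e^{-G_1/4}m_1^2\\
&\le C\Big(\int e^{-G_1/4}m_1\Big)^{1/2}\Big(\int e^{-G_1/4}m_1^3\Big)^{1/2}.
\end{align*}
The last integral is at most $CM^2$ by Lemma~\ref{lem:sphere}. The one before it is four times the expected perimeter of the union of unit discs about a Poisson process of intensity $g'/4$. This perimeter is at most $C$, because the sectors joining the boundary arcs to their centers have disjoint interiors and lie in $Q^++B_1$. This proves \eqref{exposed}.

For $A>0$, \eqref{Theta} implies that
\[
\Theta_Q^2\one_{\{\Theta_Q>A\}}\le C\big(L_Q^3/A+\Ex[E_Q\mid\zeta_n]^2\big).
\]
Moreover $\Ex[L_Q^3]\le C_K\Ex[L_Q]$. Summing over $Q$ and using \eqref{Mecke}, we get
\[
\Ex[\Delta_n^2;\,|\Delta_n|>A]\le\frac1n\sum_Q\Ex[\Theta_Q^2;\,\Theta_Q>A]\le\frac{C_K}A+C\int_{\{f>K\}}f^{4/3}.
\]
Let $A\to\infty$ and then $K\to\infty$.
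\end{proof}

\subsection{A counterexample}
The construction uses two layers of nearly tangent balls. They create many small cycles, all of which are destroyed by a single additional ball.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By scaling, let $r=1$. Let $e_0,\dots,e_k\in\R^{d-1}$ be unit vectors forming a regular simplex centered at the origin, and set $h=\frac12-\frac1{8k^2}$. Fix a small $\gamma>0$, depending on $d$ and $k$, and let $\eps$ be small. The \emph{sites} are the points $a\in10\sqrt\eps\,\Z^{d-1}$ with $|a|\le1/100$. Their number is $\ell\asymp\eps^{-(d-1)/2}$.

Attach to each site an upper box centered at $(a,1-h\eps)$ and $k+1$ lower boxes centered at $(a+\sqrt\eps\,e_i,-1)$. Each box has half-widths $\gamma\sqrt\eps$ in the first $d-1$ directions and $\gamma\eps$ in the last. Call $B_{1/100}$ the \emph{switch}. Let $g_\eps$ spread mass one uniformly over each box and over the switch. Its total mass is $\mu=(k+2)\ell+1$, and its support lies in $B_2$. Since the boxes have volume of order $\eps^{(d+1)/2}$,
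\begin{equation}\label{cost}
\int g_\eps^p\le C\ell^\theta,\qquad\theta=1+\frac{(p-1)(d+1)}{d-1}<2.
\end{equation}

Take a finite configuration in the support of $g_\eps$. Let $U^+$, $U^-$ and $U^0$ be the unions of the unit balls centered in the upper boxes, the lower boxes and the switch. An upper and a lower center have vertical distance at least $2-\eps$. So their balls can meet only if they belong to the same site $a$, and then the intersection lies in $B_{2\sqrt\eps}((a,0))$. Thus $U^+\cap U^-$ is a disjoint union of closed pieces $L_a$, one for each site.

Suppose that the switch contains a point. Then $U^+\cap U^-\subset U^0$. The sets $U^\pm\cup U^0$ are star-shaped about $(0,\pm\frac12)$, and their intersection $U^0$ is also star-shaped. By the Mayer--Vietoris sequence, $\beta_k=0$.

Suppose instead that the switch contains no point. Call a site \emph{good} if each of its boxes contains exactly one point. Use coordinates $(a+\sqrt\eps\,u,\eps s)$, in which $L_a$ lies in a bounded set. Up to errors $O(\gamma+\eps)$, the balls at a good site are then given by
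\[
s\ge|u|^2/2-h\qquad\text{and}\qquad s\le-|u-e_i|^2/2,\quad0\le i\le k.
\]
The average over $i$ of $(|u|^2+|u-e_i|^2)/2$ is at least $\frac12>h$. So the $k+2$ balls have no common point. At $u=-e_j/(2k)$, the same expression equals $\frac12-\frac1{4k^2}<h$ for all $i\ne j$. So the upper ball and any $k$ of the lower balls do have a common point. By the nerve theorem, $L_a$ is homotopy equivalent to the sphere $S^{k-1}$. If there is a good site, then $U^+$ and $U^-$ are star-shaped, and the Mayer--Vietoris sequence gives
\[
\beta_k=\tilde\beta_{k-1}(U^+\cap U^-)\ge\#\{\text{good sites}\},
\]
where $\tilde\beta$ is the reduced Betti number.

Now sample $M\in[\mu/2,2\mu]$ independent points from $g_\eps/\mu$. The switch is missed with probability $(1-1/\mu)^M\in[c,1-c]$. Given this, each site is good with probability at least $c$, so at least $c\ell/2$ sites are good with probability at least $c/2$. After decreasing $c$, we have
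\begin{equation}\label{two-values}
\Prob(\beta_k=0)\ge c,\qquad\Prob(\beta_k\ge c\ell)\ge c.
\end{equation}

Finally, let $n_j=2^{dj}$ and $x_j=(20\cdot2^{-j},0,\dots,0)$. Choose $\eps_j$ so that the number of sites is $\ell_j\asymp j\sqrt{n_j}$, and put $f_j(x)=g_{\eps_j}(2^j(x-x_j))$. By \eqref{cost}, both $\int f_j=\mu_j/n_j$ and $\int f_j^p\le C\ell_j^\theta/n_j$ are summable. Let $f$ be $\sum_{j\ge j_0}f_j$, for large $j_0$, plus the remaining mass spread uniformly over a distant cube. The supports are disjoint, so $f$ is a compactly supported density in $L^p$.

The support of $f_j$ is at distance more than $2\cdot2^{-j}$ from the rest of the support of $f$. Hence $\beta_k(\zeta_{n_j},1)$ is the sum of a contribution from the $j$th piece and a contribution from the other points. Condition on those other points and on the number $M$ of points in the $j$th piece. In both models $M$ has mean $\mu_j$ and variance at most $\mu_j$, so $M\in[\mu_j/2,2\mu_j]$ with probability tending to one. By \eqref{two-values}, for any constants $c_n$,
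\[
\liminf_{j\to\infty}\Prob\big(|\beta_k(\zeta_{n_j},1)-c_{n_j}|\ge c\ell_j/2\big)\ge c.
\]
Since $\ell_j/\sqrt{n_j}\to\infty$, the theorem follows.
\end{proof}

\end{document}
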